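\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NNG}{\mathrm{NNG}}
\newcommand{\DT}{\mathrm{DT}}

\begin{document}

\title{Delaunay Triangulations from\\ Nearest-Neighbor Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Buchin's theorem that a Delaunay triangulation in fixed dimension can be obtained from nearest-neighbor graphs with linear expected extra work, provided that random samples of the input have triangulations of linear expected complexity. We add one random point from each component of the nearest-neighbor graph to an independent sample. A single product estimate shows that the added points cost only a constant factor. A separate short argument gives the bound for Buchin's original algorithm.
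\end{abstract}

Buchin~\cite{b08} reduced the construction of Delaunay triangulations to that of nearest-neighbor graphs. Let $P\subset\R^d$ consist of $N$ points in general position, and let $F(x)$ be the largest time needed for the nearest-neighbor graph of a subset of $P$ with at most $x$ points. Say that $P$ has \emph{linear samples} if the Delaunay triangulation of a random $r$-element subset has expected complexity $O(r)$, for all $r$. Every planar set has this property. For such $P$, Buchin's theorem gives the expected running time
\begin{equation}\label{eq:old}
F(N)+\sum_{i=1}^{m-2}(m-i)F(2^ic)+O(N),
\end{equation}
where $c$ is a constant and $m=\lceil\log_2(N/c+1)\rceil$. His algorithm uses a history, walks through stored triangulations, and builds a new hierarchy of nearest-neighbor graphs in each round.

The simplest earlier proof that we know is due to Buchin and Mulzer~\cite{bm09,bm11}. They recurse on a sample that meets every component of the nearest-neighbor graph, and insert the other points along its edges. To get the sample they pair up points and keep exactly one point of each pair. The survival of the vertices of a simplex is then correlated with the removal of the points in its circumball, through a pairing that changes from round to round. Controlling these correlations is the main part of their analysis. In the plane there is also a deterministic route through quadtrees, due to L\"offler and Mulzer~\cite{lm12}, which is considerably longer.

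Here we leave an independent sample intact and only add points to it. The points in a circumball are then handled by the independent sample alone. An added point survives a round with probability at most $1/2$, whereas a sample point survives with probability $3/4$, so the vertices are handled by a geometric series. The insertion procedure and its accounting are taken from~\cite{bm09,bm11}. Carrying representatives of components alongside a sample is an idea of~\cite{b08}. Independent levels and the simplex-by-simplex comparison of probabilities follow Amenta, Choi and Rote~\cite{acr03} and Clarkson and Shor~\cite{cs89}. Our contribution is the sampling rule with its two rates, and the resulting estimate~\eqref{eq:product}, which replaces the analysis of the correlations.

\begin{algorithm}[t]
\caption{Incremental Construction with Random Representatives}
\label{alg:main}
\textbf{Input:} A set $P\subset\R^d$ in general position.\quad \textbf{Output:} $\DT(P)$.
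\begin{enumerate}
\item Give each $p\in P$ independently a level $\ell(p)\in\{0,1,\dots\}$ with $\Pr[\ell(p)\ge i]=(3/4)^i$. Let $S_i:=\{p\in P:\ell(p)\ge i\}$ and $P_0:=P$.
\item For $i=0,1,\dots$, as long as $|P_i|>1$: compute $\NNG(P_i)$, choose in each component independently a uniformly random \emph{representative}, and let $P_{i+1}$ consist of $S_{i+1}$ and the representatives. Call the last set $P_t$.
\item Start with the single point of $P_t$. For $i=t-1,\dots,0$ perform \emph{round} $i$: run a graph search in $\NNG(P_i)$ from $P_{i+1}$; whenever it reaches a new point $p$ from a point $q$, scan the cells at $q$ for one in conflict with $p$, and insert $p$.
\end{enumerate}
\end{algorithm}

\paragraph{General Setup.}
The dimension $d$ is fixed and $N>d$. General position means that no $d+1$ points lie on a hyperplane and no $d+2$ on a sphere. A \emph{cell} is either a set of $d+1$ vertices from $P$ with their open circumball, or a set of $d$ vertices from $P$ with one of the two open half-spaces that they bound. Cells of the second kind are the usual unbounded cells at the convex hull. A point \emph{conflicts} with a cell if it lies in its ball or half-space. For $Q\subseteq P$, the Delaunay triangulation $\DT(Q)$ consists of the cells that have all their vertices in $Q$ and no conflict in $Q$. We write $|\DT(Q)|$ for their number. We store the adjacencies between cells, and one incident cell for each vertex.

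We use the standard insertion step~\cite{bo81,w81}. The cells in conflict with a new point $p$ form a connected set. They are removed, and $p$ is joined to the boundary of the hole. Once one conflicting cell is known, this takes time proportional to the number of cells removed. The first $d+1$ points are simply collected and triangulated in constant time.

For $|Q|\ge2$, the undirected graph $\NNG(Q)$ joins each point to its nearest neighbor in $Q$, with ties broken by a fixed rule. We need three familiar properties.
\begin{itemize}
\item[(N1)] Every component has at least two vertices.
\item[(N2)] The degrees are $O(1)$, since two points with the same nearest neighbor $q$ form an angle of at least $60^\circ$ at $q$.
\item[(N3)] An edge $pq$ is a Delaunay edge in every subset of $Q$ containing $p$ and $q$, since the closed ball with diameter $pq$ contains no other point of $Q$.
\end{itemize}

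\paragraph{Point Location in a Round.}
In Algorithm~\ref{alg:main} we have $S_{i+1}\subseteq P_{i+1}\subseteq P_i$ for all $i<t$. Round $i$ starts with $\DT(P_{i+1})$. Since $P_{i+1}$ meets every component of $\NNG(P_i)$, the search reaches all of $P_i$. When it reaches $p$ from $q$, the point $q$ has already been inserted, and by (N3) inserting $p$ creates the edge $pq$. Thus $q$ is a vertex of a removed cell, and the scan at $q$ finds a conflict. The round therefore ends with $\DT(P_i)$.

\paragraph{Analysis.}
The following bound is for the real-RAM and needs no restriction on the spread.

\begin{theorem}\label{thm:main}
Let $P\subset\R^d$ be a set of $N$ points in general position. Algorithm~\ref{alg:main} computes $\DT(P)$ in expected time
\[
O\Bigl(N+\sum_{j=0}^{\lfloor\log_2N\rfloor}F(N/2^j)+\sum_{i\ge1}\E|\DT(S_i)|\Bigr).
\]
If $P$ has linear samples, the last sum is $O(N)$.
\end{theorem}

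\begin{proof}
Put $P_i:=\emptyset$ for $i>t$. To bound the cost of Step~2, reveal $S_{i+1}$ only when $P_{i+1}$ is formed. Whatever has happened before, a point of $P_i$ lies outside $S_{i+1}$ with probability at least $1/4$. Independently, by (N1), it fails to be a representative with probability at least $1/2$. So the conditional expectation of $|P_{i+1}|$ is at most $\frac78|P_i|$, and the sets $P_i$ with at most $n$ points have expected total size at most $8n$. Hence $\E\sum_i|P_i|\le8N$, and in expectation at most $16$ sets have their size in $(n/2,n]$. Taking $n=N/2^j$ gives the first sum.

Let $X_i$ be the number of cells that are present at some time during round $i$, with $X_i:=0$ for $i\ge t$. In this round such a cell is removed at most once, and it is scanned at most once for each edge of $\NNG(P_i)$ at one of its vertices. By (N2), the round takes time $O(|P_i|+X_i)$. It remains to show that
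\begin{equation}\label{eq:cells}
\E X_i\le4^{d+1}\,\E|\DT(S_{i+1})|.
\end{equation}

Fix a cell $\sigma$ with vertex set $V$, and let $K\subseteq P\setminus V$ be the set of points in conflict with it. Throughout round $i$ the set of inserted points contains $S_{i+1}$ and is contained in $P_i$. So $\sigma$ can be present only if
\[
V\subseteq P_i\qquad\text{and}\qquad K\cap S_{i+1}=\emptyset .
\]
Condition on all levels, which decides the second event. For $V$ to pass from $P_j$ to $P_{j+1}$, every $v\in V$ with $\ell(v)\le j$ must be chosen as a representative. This is impossible if two of these vertices share a component. Otherwise they are chosen independently, each with probability at most $1/2$, whatever the earlier choices were. Multiplying over $j=0,\dots,i-1$ gives
\begin{equation}\label{eq:product}
\Pr[V\subseteq P_i\mid\ell\,]\le\prod_{v\in V}2^{\min\{\ell(v),i\}-i}.
\end{equation}
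The factor belonging to $v$ has expectation at most
\[
\sum_{j=0}^{i}(3/4)^j\,2^{j-i}\le4\,(3/4)^{i+1}=4\Pr[v\in S_{i+1}].
\]
These factors and the event $K\cap S_{i+1}=\emptyset$ depend on the levels of different points, so they are independent. Hence $\sigma$ is present during round $i$ with probability at most
\[
\Pr[K\cap S_{i+1}=\emptyset]\prod_{v\in V}4\Pr[v\in S_{i+1}]
\le4^{d+1}\Pr[\sigma\in\DT(S_{i+1})].
\]
Summing over $\sigma$ proves~\eqref{eq:cells}.

Finally, given its size, $S_i$ is a uniformly random subset of $P$. For linear samples we thus have $\E|\DT(S_i)|=O((3/4)^iN)$, which sums to $O(N)$.
\end{proof}

Since $N<2^mc$, we have $F(N/2^j)\le F(2^{m-j}c)$. The first sum in Theorem~\ref{thm:main} is therefore at most $2F(N)+\sum_{i=1}^{m-2}F(2^ic)+O(1)$. Up to a constant factor this is the running time~\eqref{eq:old}, with the weights $m-i$ removed.

The \emph{spread} of a point set is its diameter divided by its closest-pair distance. Chan~\cite{c08} showed that the nearest-neighbor graph of $n$ points in $\R^d$ with spread $n^{O(1)}$ can be found in time $O(n)$, on a real-RAM with a constant-time floor function for results of $O(\log n)$ bits. If $P$ has spread $N^{O(1)}$, this applies to every subset with at least $N^{1/3}$ points. For smaller subsets we compare all pairs. So $F(x)=O(x+N^{2/3})$, and we obtain Buchin's corollary.

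\begin{corollary}
In this model, Algorithm~\ref{alg:main} takes expected time $O(N)$ on every set of $N$ points in general position in $\R^d$ that has linear samples and spread $N^{O(1)}$.
\end{corollary}

Theorem~\ref{thm:main} also contains the more general bound of Buchin and Mulzer. Let $C(P)$ be the expected number of cells that appear when $P$ is inserted in uniformly random order. Sorting by decreasing level, with ties broken at random, gives such an order, and every $S_i$ is a prefix of it. Given $S_i$, a cell of $\DT(S_i)$ has a vertex outside $S_{i+1}$ with probability at least $1/4$, and for each cell this occurs for at most one $i$. Hence $\sum_i\E|\DT(S_i)|\le4C(P)$. If $F(n)/n$ is nondecreasing, the expected time is $O(F(N)+C(P))$, with no assumption on samples.

\paragraph{The Algorithm with History.}
The proof of the reduction is complete. Since the theorem in~\cite{b08} is stated for one particular algorithm, we add an independent short analysis of that algorithm.

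The points come in uniformly random order and are cut into consecutive blocks $R_1,\dots,R_m$. Here $|R_k|=2^{k-1}c$ with $c>d$, except that the last block may be shorter. Let $U_j:=R_1\cup\dots\cup R_j$. The points are inserted in the given order, and the history~\cite{bt93} and all $\DT(U_j)$ are kept. A block $R_k$ with $k\ge2$ is treated as follows.
\begin{enumerate}
\item Set $T_{k-1}:=R_k$. For $j=k-1,\dots,1$, let $T_{j-1}$ consist of the earliest point of each component of $\NNG(T_j\cup U_j)$ that avoids $U_j$. Indices with $T_j=\emptyset$ are skipped.
\item For $j=1,\dots,k-1$, move $T_{j-1}$ down the history to $\DT(U_j)$. Locate the rest of $T_j$ in $\DT(U_j)$ by walking along edges of $\NNG(T_j\cup U_j)$, starting from $T_{j-1}\cup U_j$.\footnote{For walking and locating, an unbounded cell occupies the part beyond its hull facet of the cone over that facet from a fixed generic point inside the convex hull of $U_1$. This region lies in the half-space of the cell.}
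\item Move each point of $R_k$ in turn down the remaining history and insert it.
\end{enumerate}

As in~\cite{b08}, we use the standard bound for searching a history~\cite{bt93,d92}. Let $P$ have linear samples, let $D_s$ be the triangulation of the first $s$ points, let $d<r\le r'$, and let $p$ be the point at a fixed position after $r'$. Given the cell of $D_r$ containing $p$, all cells of $D_r,\dots,D_{r'}$ in conflict with $p$ are found in expected time $O(1+\log(r'/r))$.\footnote{We recall the reason. The expected number of conflicts of $p$ in $D_s$ is $1/(s+1)$ times the expected number of cells that have all their vertices and exactly one conflict in a random $(s+1)$-element set. Such a cell becomes Delaunay with probability at least $2^{-d-2}$ if each point of the set is dropped with probability $1/2$. So $p$ has $O(1)$ expected conflicts in $D_s$. Given $p$ and the set of the first $s$ points, a cell of $D_s$ is new with probability at most $(d+1)/s$. So in expectation $O(1/s)$ new cells of $D_s$ conflict with $p$ or are adjacent to a cell that does. After exploring the conflicts in $D_r$, the search tests only these cells and, for each conflicting cell, the at most $d+1$ cells built on its facets when it is removed. Now sum over $r<s\le r'$.}

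\begin{theorem}\label{thm:history}
If $P\subset\R^d$ is a set of $N$ points in general position with linear samples, this algorithm takes expected time
$F(N)+\sum_{j=1}^{m-2}(m-j)F(2^{j+1}c)+O(N)$.
\end{theorem}

Formula~\eqref{eq:old}, as printed in~\cite{b08}, has $2^jc$ in place of $2^{j+1}c$, although the sets concerned can have nearly $2^{j+1}c$ points. Shifting the index shows that the two expressions differ by a factor of at most $3$.

\begin{proof}
By (N1), $|T_j|\le2^jc$, so $|T_j\cup U_j|<2^{j+1}c$. The index $j$ occurs for at most $m-j$ blocks. This gives the terms involving $F$.

Fix $k$. Condition on the sequence $U_{k-1}$ and on the set $R_k$, so that only the order of $R_k$ is random. We claim that
\begin{equation}\label{eq:survive}
\Pr[p\in T_j]\le2^{j-k+1}\qquad\text{for every }p\in R_k.
\end{equation}
Let each point of $T_j$ head a list, beginning with one-element lists for $j=k-1$. When a component passes its earliest point to $T_{j-1}$, merge the lists of its points in insertion order. Set aside the lists of the other components. The course of this process determines, and is determined by, the order inside each list formed so far. All interleavings of the lists thus remain equally likely. So when a list of length $a$ is merged with others to total length $b$, its head stays in front with probability $a/b$. Consequently the expected length of the list headed by $p$, counted as $0$ once $p\notin T_j$, never exceeds its initial value $1$. By (N1), this length is at least $2^{k-1-j}$ if $p\in T_j$. Markov's inequality gives~\eqref{eq:survive}.\footnote{This replaces the auxiliary sets $T_j'$ of~\cite{b08}. It also avoids treating the points of a component as equally likely to come first, which they are not when their lists differ in length.}

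For all $p\in R_k$ and $1\le j<k$, let $h_j(p)$ be the time that the history search for $p$ would take from $\DT(U_j)$ to $\DT(U_{j+1})$, or to the insertion of $p$ if $j=k-1$. By the standard bound, $\E\sum_{p\in R_k}h_j(p)=O(2^k)$. For $j<k-1$ the conditioning above determines $h_j(p)$, so~\eqref{eq:survive} yields $\E\sum_{p\in T_j}h_j(p)=O(2^j)$. For $j=k-1$ this holds trivially.

A cell of $\DT(U_j)$ crossed by a walk along $pq$ conflicts with $p$ or $q$. Otherwise, by (N3), both the cell and the edge would belong to $\DT(U_j\cup\{p,q\})$. A walk that starts at a point of $U_j$ also scans the cells at that point. Since $h_j(p)$ covers listing the conflicts of $p$ in $\DT(U_j)$, (N2) bounds the cost of all these walks by $O(|\DT(U_j)|+\sum_{p\in T_j}h_j(p))$, which is $O(2^j)$ in expectation. Locating $T_0$ takes constant time, and inserting $p$ takes time $O(h_{k-1}(p))$. Apart from the nearest-neighbor graphs, block $R_k$ therefore takes expected time $O(2^k)$, including a copy of $\DT(U_k)$. The sum over $k\le m$ is $O(N)$.
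\end{proof}

\end{document}
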